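# Cut structure of the Hamiltonian ζ-function for a potential singular along a submanifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the singularities of the ζ-function of a Schrödinger operator, in any dimension, with an inverse-square singularity along a submanifold. The coupling may vary from point to point, and the self-adjoint extension is of Robin type. All singularities are real, and the heat-kernel trace has a complete expansion in a continuum of powers of $t$. The coupling-dependent poles known in one dimension spread into cuts. The jumps across these cuts are functions, and they carry much more information than heat-kernel coefficients. For an open class of boundary data, we show that one spectrum determines an arbitrary smooth simply connected planar domain, together with the coupling and the extension.

## I. Introduction

One-loop determinants and vacuum energies of quantum fields in a background are commonly defined through $\zeta(s)=\operatorname{Tr}H^{-s}$ and $\operatorname{Tr}e^{-tH}$. The divergences to be renormalized are read from the singularities of these functions [1].

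For an operator of Laplace type with smooth coefficients on a compact $n$-manifold, with standard local boundary conditions, one has [2]
$$\operatorname{Tr}e^{-tH}\sim\sum_{k\ge0}a_k\,t^{(k-n)/2},\tag{1}$$
and $\zeta$ is meromorphic, with poles at half-integers.

Singular coefficients change this picture. Callias [3] found logarithmic terms. Falomir, Pisani and Wipf [4] solved the potential $gx^{-2}+x^2$ on the half-line and found poles at $s=-N\nu-2k$, where $\nu=\sqrt{g+1/4}$. The residues are proportional to the $N$-th power of the parameter of the self-adjoint extension (SAE). Related phenomena appear in [5–7], and Gil, Krainer and Mendoza [8] obtained the resolvent expansion for general elliptic cone operators. These results concern isolated singular points.

Walls, strings and flux tubes are singular along a submanifold $Y$, and then $\nu$ becomes a function on $Y$. Trace expansions are known for the Friedrichs or the minimal extension [9–11], where $\nu$ does not enter the powers of $t$. Vertman [12] treated other extensions, with exponents constant along $Y$. Variable exponents are a recognized difficulty of the theory, and Schulze [13] and Krainer and Mendoza [14] have developed tools to describe the solutions in that case. To our knowledge, the ζ-function has not been determined when the effect found in [4] meets a variable exponent.

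Here we solve this problem, in every dimension and codimension, and for matrix exponents whose eigenvalues may cross. We show (Theorem 1) that (1) is replaced by
$$\operatorname{Tr}e^{-tH}\sim\int t^a\,\mathcal A(da),\tag{2}$$
where $\mathcal A$ is a distribution on the real line. The ζ-function is holomorphic off the real axis, and $\mathcal A$ gives its jump. For a single singular mode we compute the leading terms (Theorem 2). If $Y$ is connected and the SAE parameter has no zeros, $\zeta$ is meromorphic if and only if $\nu$ is constant. A cut can pass through $s=0$, where the determinant is to be computed.

Each term of (1) is a single number, while a jump is a function. We use this to answer Kac's question [15] for planar domains with a singular wall (Theorem 3). For the ordinary Laplacian there are isospectral polygons [16], and positive results such as [17] assume analyticity and symmetry, or closeness to a disc. Theorem 3 puts conditions on the boundary data, and none on the shape of the smooth domain.

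The main step in the proof is an integral operator of Erdélyi–Kober type that makes the form domain independent of $\nu$. It is related in spirit to the holomorphic family of [18]. The splitting into an inner and an outer region follows [9], and we match the two by an argument of Campanato [19]. Superpositions of powers as in (2) are the "continuous asymptotics" of [13]. Recovering a function from integrals over level sets is familiar from semiclassical inverse problems [20].

Section II describes the Hamiltonian and Section III its SAE. In Section IV we rescale the problem, and in Section V we expand the heat-kernel trace. Section VI gives the structure of the ζ-function. Section VII treats particular cases and the inverse problem, and Section VIII contains the conclusions. The Appendices supply the estimates and a one-dimensional computation.

## II. The Hamiltonian near the singularity

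Let $M$ be a compact $n$-manifold whose boundary fibers over a closed $m$-manifold $Y$, the *edge*. The fibers $F_y$ are closed and have dimension $f=n-m-1\geq0$. On a collar of the boundary the metric is $dx^2+\mathbf g_x$. In coordinates $(y,\theta)$ adapted to the fibration, we require $\mathbf g_x$ to be a positive definite quadratic form in $dy$ and $x\,d\theta$. Its coefficients are smooth up to $x=0$, where they reduce to those of $\mathbf g_Y+x^2\mathbf g_{F_y}$.

This covers manifolds with boundary ($f=0$), polar coordinates around any closed submanifold, and conical singularities along $Y$.

Let $E\to M$ be a Hermitian bundle with a smooth unitary connection. Let $V$ be a Hermitian potential, smooth in the interior, such that $x^2V$ is smooth up to the boundary. We consider
$$H=\nabla^*\nabla+V$$
on sections with compact support in the interior. The strength of the singularity at $y$ is measured by the elliptic operator on $F_y$
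$$A(y)=\nabla_F^*\nabla_F+(x^2V)|_{F_y}+\tfrac14(f-1)^2 .$$
For $f=0$ and $V=g(y)/x^2$ it is $g+1/4$. **We assume that $A(y)>0$ for all $y$.**

We next choose the modes that are allowed to be singular. Let $S\to Y$ be a smooth bundle of finite rank such that $S_y$ is spanned by eigensections of $A(y)$ with eigenvalues less than $1$. It need not contain all of them. Put
$$\mathcal N(y)=\big(A(y)|_{S_y}\big)^{1/2}.$$
This is a smooth Hermitian matrix. Its eigenvalues $\nu_j(y)$ fill a set whose extremes satisfy $0<\nu_-\le\nu_+<1$. No assumption is made on their multiplicities.

To bring $H$ to a normal form, identify $E$ along the normal rays by parallel transport. Multiply sections by the square root of the volume density, which is $x^f(1+O(x))$. Then $H$ becomes $-\partial_x^2$ plus a tangential operator.

Over a chart of $Y$ we identify the spaces $L^2(F_y;E)$ unitarily with a fixed one. After a further smooth rotation of finite rank, $S_y$ is a fixed subspace $S$, and the measure is $dx\,dy$. The density of the tangential quadratic form is then
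$$x^{-2}\langle(A-\tfrac14)u,u\rangle+|\partial_yu|^2_{\mathbf g_Y}+\sum x^{-1}\langle c\,Pu,P'u\rangle .\tag{3}$$
Here $P,P'$ are among $1,\partial_\theta,x\partial_y$, and the $c$ are bounded operators on $L^2(F;E)$, smooth in $(x,y)$ up to $x=0$.

Write $u=u_1+u_2$, with $u_1\in S$ and $u_2\perp S$. Fix a positive elliptic first order operator $\Lambda$ on $F$ (the identity if $f=0$), and put
$$\mathbf tu=(x^{-1}\Lambda u_2,\ \partial_yu).$$
Since $S$ consists of smooth sections, each $Pu$ in (3) has the form $Qu_1+xQ'\mathbf tu$ with $Q,Q'$ bounded. Therefore
$$\langle Hu,u\rangle=\iint\Big\{|\partial_xu_1|^2+x^{-2}\langle(A-\tfrac14+xZ)u_1,u_1\rangle\Big\}dx\,dy+\mathfrak r(u),\tag{4}$$
$$\mathfrak r(u)=\iint\Big\{|\partial_xu_2|^2+\langle G_2\mathbf tu,\mathbf tu\rangle+2\operatorname{Re}\langle G_1u,\mathbf tu\rangle+\langle G_0u,u\rangle\Big\}dx\,dy .$$
The $G_i(x,y)$ are bounded and smooth up to $x=0$, and
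$$\langle G_2(0,y)\mathbf tu,\mathbf tu\rangle=x^{-2}\langle(A-\tfrac14)u_2,u_2\rangle+|\partial_yu|^2_{\mathbf g_Y}.\tag{5}$$
The Coulomb matrix $Z(y)$ is the coefficient of $x^{-1}$ in the compression of $H$ to $S$. Thus $Z$ and $\mathfrak r$ do not depend on the chart.

## III. Self-adjoint extensions of $H$

On $S$ we have the factorization
$$-\partial_x^2+\frac{A-1/4}{x^2}=D^*D,\qquad D=\partial_x+\frac{\mathcal N-1/2}{x}.$$
If $u_1$ and $Du_1$ are square integrable on a normal ray, the limit
$$\gamma u=\lim_{x\to0}x^{\mathcal N-1/2}u_1(x)$$
exists (Appendix A). With $u^s=x^{1/2-\mathcal N}\gamma u$, we define the Coulomb energy as the finite part
$$\mathfrak z(u)=\int_0^\infty x^{-1}\big[\langle Zu_1,u_1\rangle-1_{x<1}\langle Zu^s,u^s\rangle\big]dx .$$

Let $\beta$ be any smooth Hermitian endomorphism of $S$. For $u$ supported in the collar, with $u,\,Du_1,\,\partial_xu_2,\,\mathbf tu\in L^2$, set
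$$q_\beta(u)=\int_Y\Big\{\|Du_1\|^2+\mathfrak z(u)+\langle\beta\gamma u,\gamma u\rangle\Big\}dy+\mathfrak r(u).\tag{6}$$
By (4), $q_\beta(u,v)=\langle Hu,v\rangle$ whenever one argument vanishes near $x=0$. So (6) combines with the usual form on interior $H^1$ sections into a form on $M$. We shall see that it is closed and bounded below. It defines an SAE $H_\beta$ of $H$.

For $S=0$ this is the Friedrichs extension. For $Z=0$, the one-dimensional form in braces imposes the condition
$$u_1\approx x^{1/2-\mathcal N}a+x^{1/2+\mathcal N}a',\qquad 2\mathcal Na'=\beta a ,$$
which is the boundary condition of [4] in another normalization.

## IV. The rescaled Hamiltonian

Let $h=\sqrt t\le1$. Near a point $y_0$ of a chart put $x=hX$ and $y=y_0+hy'$, and let $w$ be the unitarily rescaled section. Then $\gamma u=h^{\mathcal N-1-m/2}\gamma w$. We also move the end of the subtraction in $\mathfrak z$ from $x=1$ to $X=1$. The form $h^2q_\beta$ becomes a member of the family
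$$\begin{aligned}q_{\epsilon,b}(w)={}&\int\Big\{\|Dw_1\|^2+\epsilon\,\mathfrak z(w)+\langle b(y')\gamma w,\gamma w\rangle\Big\}dy'\\&+\iint\Big\{|\partial_Xw_2|^2+\langle G_2\mathbf tw,\mathbf tw\rangle+2\epsilon\operatorname{Re}\langle G_1w,\mathbf tw\rangle+\epsilon^2\langle G_0w,w\rangle\Big\}dX\,dy'.\end{aligned}\tag{7}$$
Here $D$, $\gamma$, $\mathfrak z$ and $\mathbf t$ refer to the new variables, and $\mathcal N,Z,G_i$ are evaluated at $(\epsilon X,\,y_0+\epsilon y')$. The member in question has $\epsilon=h$ and $b=b_h(y_0+hy')$, where
$$b_h(y)=h^{\mathcal N}\Big(\beta-\int_h^1x^{-\mathcal N}Z\,x^{-\mathcal N}dx\Big)h^{\mathcal N}.\tag{8}$$

All unusual powers will come from (8). Put $h=e^\tau$ and fix $0<\delta<\min(2\nu_-,1)$. We need two properties of each derivative $\partial_y^\alpha b_h(y)$.

**(P1)** For fixed $y$ it is a finite combination of terms $\tau^le^{a\tau}$, with $a=\nu_i(y)+\nu_j(y)$ or $a=1$.

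**(P2)** Uniformly in $y$, it is $O(h^\delta)$ for $0<h\le1$, and $O\big((1+|\tau|)^Ce^{2|\operatorname{Re}\tau|}\big)$ for complex $\tau$.

The first follows by differentiating the Cauchy integral for $e^{\tau\mathcal N}$. The second follows from Duhamel's formula, which for Hermitian $\mathcal N$ gives
$$\|\partial_y^\alpha e^{\tau\mathcal N}\|\le C(1+|\tau|)^{|\alpha|}\max_\pm e^{\nu_\pm\operatorname{Re}\tau}.\tag{9}$$

We now treat $\epsilon$ and $b$ as independent parameters. Consider (7) on the box $0<X<\ell$, $|y_i'|<\ell$, with $\ell\ge8$. Impose Dirichlet conditions on all faces except $X=0$. The form domain $\mathcal V$ has the norm
$$\|w\|_{\mathcal V}^2=\|w\|^2+\|Dw_1\|^2+\|\partial_Xw_2\|^2+\|\mathbf tw\|^2 .$$
There are constants, independent of $\ell$, such that
$$c\|w\|^2_{\mathcal V}\le q_{\epsilon,b}(w)+C_0\|w\|^2\le C\|w\|_{\mathcal V}^2\qquad\text{if }\ 0\le\epsilon\ell\le c_0,\ \ \|b\|_\infty\le c_0 .\tag{10}$$
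Indeed, $A\ge c\Lambda^2$ on $S^\perp$. Together with Hardy's inequality $\|\partial_Xw_2\|^2\ge\frac14\|w_2/X\|^2$, this gives (10) for the leading part (5). The remaining terms are $O(c_0)\|w\|_{\mathcal V}^2$, by Appendix A. We call the resulting self-adjoint operator $H_\ell(y_0,\epsilon,b)$.

The choice $\ell=c_0/h$ describes $h^2q_\beta$ on a fixed neighborhood of $y_0$. Take a finite partition $\sum\phi_i^2=1$ of $M$, depending only on $(x,y)$ near the edge. It satisfies $q_\beta(u)=\sum q_\beta(\phi_iu)+O(\|u\|^2)$. Hence (10) holds for $h^2q_\beta$ on all of $M$, uniformly for small $h$, with the patched norm. In particular $q_\beta$ is closed and bounded below.

Let $\iota$ be the embedding of the form domain into $L^2$, and fix an integer $p>n$. Appendix A gives the Schatten norm bound
$$\|\iota\|_p\le C\mathcal L^{C},\tag{11}$$
where $\mathcal L=\ell$ for a box and $\mathcal L=1/h$ for $h^2H_\beta$. So $H_\beta$ has discrete spectrum, and its heat operator is of trace class.

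The following two lemmas are proved in Appendix B.

**Lemma 1.** *In the range (10), $e^{-H_\ell(y_0,\epsilon,b)}$ is a smooth function of $(y_0,\epsilon,b)$, $b\in L^\infty$, with values in the trace class. Each derivative is bounded by a power of $\ell$.*

The second lemma concerns two operators $H_1,H_2$. Each may be a box operator, or $h^2H_\beta$, or $(h/R)^2$ times a member of a bounded, uniformly elliptic family of Laplace type operators on a torus, where $h\le R\le1$. In the last case (10) and (11) are standard, with $\mathcal L=1/h$. We measure gradients in the rescaled metric. A *cutoff* is a smooth function with values in $[0,1]$ that either depends only on $(X,y')$ or is supported in $X\ge1$.

**Lemma 2.** *Suppose that the forms of $H_1$ and $H_2$, with their domains, agree on sections supported in a set $O$. Let $\phi$ be a bounded function. Suppose that for each $j$ there are cutoffs $\phi_1,\dots,\phi_{j+1}$ supported in $O$, with $|d\phi_k|\le C_j/\ell$, such that $\phi_1=1$ near $\operatorname{supp}\phi$ and $\phi_{k+1}=1$ near $\operatorname{supp}\phi_k$. Then*
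$$\operatorname{Tr}\phi\,e^{-H_1}-\operatorname{Tr}\phi\,e^{-H_2}=O(\ell^{-\infty}\mathcal L^{C}).$$

This notation means a bound $C_j\ell^{-j}\mathcal L^C$ for every $j$, with $C$ independent of $j$, and with $\mathcal L$ the larger of the two values.

## V. Small-$t$ behavior of the heat-kernel trace

Fix a smooth $\chi$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. For $8\le\ell\le h^{-1/2}$ put $R=h\ell/4$. We split $\Theta(h)=\operatorname{Tr}e^{-h^2H_\beta}$ into $\Theta_{\rm out}+\Theta_{\rm in}$ by inserting $1-\chi(x/R)$ and $\chi(x/R)$.

### A. Away from the edge

Cover $\{x\ge R\}$ by $O(R^{-n})$ balls of radius $cR$. In coordinates scaled by $R$, the operator $R^2H$ is uniformly elliptic on the doubled balls, with bounded derivatives of all coefficients. Extend it to a torus. We apply Lemma 2, and then the classical expansion of the heat kernel on the diagonal at time $(h/R)^2$. Its remainder is controlled by finitely many derivatives of the coefficients [2]. For every $J$ we get
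$$\Theta_{\rm out}=\sum_{k<J}h^{2k-n}\int(1-\chi(x/R))\,e_k\,d{\rm vol}+O(\ell^{-2J}h^{-C}),$$
with $C$ independent of $J$.

The local invariant $e_k$ is a polynomial of weight $2k$ in the covariant derivatives of $V$ and of the curvatures [2]. In the frame $\partial_x,\partial_y,x^{-1}\partial_\theta$, the metric is smooth and each covariant derivative costs at most one factor $x^{-1}$. Hence $x^{2k}e_k$ is smooth on $M$. Expand it in $x$. Up to an arbitrarily high power of $R$, the integral is the sum of a constant, a term $d_k\log R$, and $R^{f+1-2k}$ times a polynomial in $R$. The numbers $d_k$ do not depend on $R$. Since $R=h\ell/4\le h^{1/2}$, for any $L$ we obtain
$$\Theta_{\rm out}=\sum_{k<J}d_kh^{2k-n}\log h+h^{-n}P_\ell(h)+O(h^L+\ell^{-2J}h^{-C}).\tag{12}$$
Here $P_\ell$ is a polynomial whose degree is bounded independently of $\ell$.

### B. Near the edge

Let $\{\omega\}$ be a partition of unity on $Y$ subordinate to charts. Let $\psi$ be an even smooth function supported in the unit cube, with $\int\psi=1$. Insert $1=h^{-m}\int\psi((y-y_0)/h)\,dy_0$ and use Lemma 2. This gives
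$$\Theta_{\rm in}=h^{-m}\sum_\omega\int\Phi_\ell\big(y_0,h,b_h(y_0+h\,\cdot)\big)\,dy_0+O(\ell^{-\infty}h^{-C}),$$
where
$$\Phi_\ell(y_0,\epsilon,b)=\operatorname{Tr}\big[\chi(4X/\ell)\,\psi(y')\,\omega(y_0+\epsilon y')\,e^{-H_\ell(y_0,\epsilon,b)}\big].$$
The operators with parameters $b$ and $0$ agree away from $X=0$. By Lemma 2 again,
$$\Phi_\ell(y_0,\epsilon,b)=\Phi_\ell(y_0,\epsilon,0)+\Delta_\ell(y_0,\epsilon,b)+O(\ell^{-\infty}),$$
$$\Delta_\ell(y_0,\epsilon,b)=\operatorname{Tr}\big[\psi(y')\,\omega(y_0+\epsilon y')\,\big(e^{-H_\ell(y_0,\epsilon,b)}-e^{-H_\ell(y_0,\epsilon,0)}\big)\big].\tag{13}$$

Fix $K$, and write $C_K$ for exponents that depend on it. By Lemma 1, $\Phi_\ell(y_0,h,0)$ is a polynomial in $h$ of degree less than $K$, up to $O(h^K\ell^{C_K})$. With an error of the same size, we may replace $b_h(y_0+hy')$ in $\Delta_\ell$ by its Taylor polynomial $\sum_{|\alpha|<K}z_\alpha y'^\alpha$, where
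$$z_\alpha(h,y_0)=h^{|\alpha|}\,\partial_y^\alpha b_h(y_0)/\alpha!=O(h^\delta).\tag{14}$$

Regard $\Delta_\ell$ as a function of $y_0$, $\epsilon$ and the real coordinates $z$ of such a polynomial, for $\epsilon\le c/\ell$ and $|z|\le c\ell^{-K}$. We claim that its Taylor coefficients at $\epsilon=z=0$ converge as $\ell\to\infty$.

Let $\ell\le\ell'\le2\ell$. By Lemma 2, we can insert $\chi(4X/\ell)$ in both $\Delta_\ell$ and $\Delta_{\ell'}$ and then identify the two boxes. So $F=\Delta_{\ell'}-\Delta_\ell$ is $O(\ell^{-\infty})$. By Lemma 1, all its derivatives are polynomially bounded. On a cube of side at least $\rho$,
$$\|\partial^kF\|_\infty\le C\big(\rho^{-k}\|F\|_\infty+\rho\,\|\partial^{k+1}F\|_\infty\big).$$
Taking for $\rho$ a large negative power of $\ell$, we see that every derivative of $F$ is $O(\ell^{-\infty})$. Hence the coefficient of $\epsilon^kz^\sigma$ tends to a smooth function $c_{k\sigma}(y_0)$, with error $O(\ell^{-\infty})$. It vanishes for $\sigma=0$.

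Define
$$\mathcal B_K(h)=\sum_\omega\ \sum_{k+|\sigma|<K}h^{k-m}\int c_{k\sigma}(y_0)\,z(h,y_0)^\sigma\,dy_0 .\tag{15}$$
This function does not depend on $\ell$. If $h^\delta\ell^K$ is small, Taylor's formula gives
$$\Theta_{\rm in}=\mathcal B_K(h)+h^{-m}\tilde P_\ell(h)+O(h^{\delta K-m}\ell^{C_K})+O(\ell^{-\infty}h^{-C}),\tag{16}$$
with $\tilde P_\ell$ a polynomial of degree less than $K$.

### C. Matching

Let $L>0$ be a non-integer. Choose $K$ with $\delta K>L+m+1$. Then choose $\eta\in(0,\frac12)$ with $\eta C_K<1$ and $\eta K<\delta$. Finally choose $J$ with $2\eta J>L+C$.

On the interval $2^{-i-2}\le h\le2^{-i}$ take $\ell=2^{\eta i}$. By (12) and (16),
$$h^n\Big[\Theta(h)-\mathcal B_K(h)-\sum_{k<J}d_kh^{2k-n}\log h\Big]=\sum_kp_{i,k}h^k+O(h^{L+n})$$
there, with a polynomial of bounded degree. The left side does not depend on $i$, and consecutive intervals share a dyadic interval. Equivalence of norms on polynomials of bounded degree then gives
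$$p_{i+1,k}-p_{i,k}=O\big(2^{-i(L+n-k)}\big).$$
For $k<L+n$, the sequence $p_{i,k}$ converges, with an error of this same order. For $k>L+n$, summation gives $p_{i,k}=O(2^{i(k-L-n)})$, so the corresponding term is $O(h^{L+n})$. We conclude that
$$\Theta(h)=\sum_{0\le k<L+n}(a_k+a_k'\log h)\,h^{k-n}+\mathcal B_K(h)+O(h^L)\tag{17}$$
for some constants $a_k,a_k'$.

## VI. Singular structure of the ζ-function

Let $\Sigma$ be the closed subset of $[-n/2,\infty)$ formed by the numbers
$$\frac{k-n}2\qquad\text{and}\qquad\frac{k-m+\nu_{j_1}(y)+\dots+\nu_{j_{2N}}(y)}2,\qquad k\ge0,\ N\ge1,\ y\in Y .$$

We use the Paley–Wiener–Schwartz theorem [21]: an entire function bounded by $C(1+|\tau|)^Ce^{C|\operatorname{Re}\tau|}$ equals $\langle T(a),e^{a\tau}\rangle$ for a compactly supported distribution $T$. Uniform bounds give a bounded family of distributions, with supports in a fixed interval.

By (P2), this applies to each $z(e^\tau,y_0)^\sigma$, uniformly in $y_0$. By (P1), the distribution is supported on the exponents that occur at $y_0$. Integrate over $y_0$ in (15) and return to $t=h^2$. Then (17) shows that for every $L$
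$$\operatorname{Tr}e^{-tH_\beta}=\langle T_L(a),t^a\rangle+O(t^L),$$
where $T_L$ is a distribution with compact support in $\Sigma$.

Assume $H_\beta>0$, as can be arranged by adding a constant to $V$. For $\operatorname{Re}s>n/2$ the Mellin transform gives
$$\Gamma(s)\zeta(s)=\Big\langle T_L(a),\frac1{s+a}\Big\rangle+(\text{a function holomorphic for }\operatorname{Re}s>-L).$$
This continues $\zeta$. The jump of the right side across the real axis is $-2\pi i\,T_L(-s)$. So the restriction of $T_L$ to $a<L$ is determined by $\zeta$, and these restrictions define one distribution $\mathcal A$. A compactly supported distribution carried by $a\ge L+1$ contributes $O(t^L)$. We have therefore proved our main result.

**Theorem 1.** *Let $H_\beta$ be any of the operators of Section III. There is a unique distribution $\mathcal A$ on $\mathbb R$, supported in $\Sigma$, such that*
$$\operatorname{Tr}e^{-tH_\beta}=\langle\mathcal A(a),\varphi(a)\,t^a\rangle+O(t^L),\qquad t\to0^+,$$
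*for every $L$ and every smooth $\varphi$ that equals $1$ for $a\le L+1$ and vanishes for large $a$.*

*If $H_\beta>0$, then $\zeta$ extends holomorphically to $\mathbb C\setminus(-\Sigma)$. The singular set of $\Gamma\zeta$ is exactly $-\operatorname{supp}\mathcal A$, and*
$$(\Gamma\zeta)(s+i0)-(\Gamma\zeta)(s-i0)=-2\pi i\,\mathcal A(-s).\tag{18}$$
*If the eigenvalues of $\mathcal N$ are constant, $\zeta$ is meromorphic on $\mathbb C$.*

Positivity was not needed for the first statement, since the Mellin transform over $0<t<1$ serves equally well there. For the last statement, $\Sigma$ is discrete, so $\mathcal A$ is a locally finite sum of derivatives of point masses.

## VII. Particular cases

### A. One singular mode

Suppose that $S$ has rank one and $Z=0$. One example is a wall with the scalar potential $V=g(y)/x^2+W$, where $W$ is smooth and $-\frac14<g<\frac34$. Then $\nu=\sqrt{g+1/4}$. Another is a string with metric $dx^2+x^2\alpha(y)^2d\theta^2+dy^2$, carrying a non-integer flux $\phi_0$ with $0<\phi_0<\alpha(y)$. Then $\nu=\phi_0/\alpha$.

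Now $b_h=\beta\,t^{\nu}$. In (14), each derivative brings one factor $h$ and at most one factor $\log t$.

The terms of (15) with no extra power of $h$ come from $\epsilon=0$ and constant $b$. In that case the modes in $S^\perp$ cancel from (13). On $S$ the operator is $L_b\otimes1+1\otimes P$. Here $L_b$ has the form $\|Dw\|^2+b|\gamma w|^2$ on $(0,\ell)$, and $P$ is the Dirichlet Laplacian of the constant metric $\mathbf g_Y(y_0)$ on the cube. As $\ell\to\infty$, $\operatorname{Tr}\psi e^{-P}$ tends to $(4\pi)^{-m/2}\sqrt{\det\mathbf g_Y}$. Appendix C shows that, for $j\ge0$ and small $b$,
$$\lim_{\ell\to\infty}\operatorname{Tr}X^j\big(e^{-L_b}-e^{-L_0}\big)=\sum_{N\ge1}T_{Nj}(\nu)\,b^N,\qquad T_{Nj}(\nu)=\frac{M_j(\nu)\,\nu\,(-\xi_\nu)^N}{\Gamma(N\nu+1+j/2)},\tag{19}$$
where $\xi_\nu=2^{2\nu-1}\Gamma(\nu)/\Gamma(1-\nu)$, $M_0=1$ and $M_j>0$. No $T_{Nj}$ vanishes. From now on $dy$ is the Riemannian measure on $Y$.

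**Theorem 2.** *If $S$ has rank one and $Z=0$, then*
$$\operatorname{Tr}e^{-tH_\beta}\sim\sum_{k\ge0}(a_k+a_k'\log t)\,t^{\frac{k-n}2}+\sum_{N\ge1}\sum_{k\ge0}\sum_{l=0}^k\int_Yc_{Nkl}(y)\,t^{N\nu(y)+\frac{k-m}2}(\log t)^l\,dy ,\tag{20}$$
*with smooth functions $c_{Nkl}$, and*
$$c_{N00}=(4\pi)^{-m/2}\,\frac{\nu\,(-\xi_\nu\beta)^N}{\Gamma(1+N\nu)} .\tag{21}$$
*If $Y$ is connected, $\beta$ has no zeros and $H_\beta>0$, then $\zeta$ is meromorphic on $\mathbb C$ if and only if $\nu$ is constant.*

**Proof.** Formulas (20) and (21) follow from (17) and the preceding computation. If $\nu$ is constant, Theorem 1 applies. Otherwise consider the window
$$\nu_-<a+m/2<\nu_-+\min(\nu_-,\tfrac12).$$
There, apart from half-integers, only $(N,k)=(1,0)$ contributes. So $\mathcal A$ is the image of the measure $c_{100}\,dy$ under $\nu-m/2$. This measure has one sign and full support in $Y$, and $\nu(Y)$ is an interval. Hence $\operatorname{supp}\mathcal A$ contains an interval, and $\zeta$ is not meromorphic. ∎

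For $m=0$ and irrational $\nu$, (21) gives the residue $-(\nu/\pi)\sin(\pi N\nu)(-\xi_\nu\beta)^N$ at $s=-N\nu$. This agrees with the general residue formula of [4], whose SAE parameter is $-4^{-\nu}\xi_\nu\beta$.

A cut can pass through the origin. Take a wall in dimension two, with $g>-3/16$ changing sign at simple zeros. Then $a=0$ lies in the window above. At a zero of $g$ we have $\nu=\frac12$, $\nu'=g'$ and $c_{100}=-\beta/2\pi$. By (18), for small real $s\neq0$,
$$\zeta(s+i0)-\zeta(s-i0)=i\,s\sum_{g(y)=0}\frac{\beta(y)}{|g'(y)|}+O(s^2).$$
For $\beta>0$, the usual definition $\det H=e^{-\zeta'(0)}$ therefore fails.

### B. Planar domains

Let $\Omega\subset\mathbb R^2$ be bounded, smooth and simply connected. Let $x$ be the distance to the boundary, $y$ the arclength, and $\kappa(y)$ the curvature. Near the boundary let $V=g(y)/x^2+W$ as above. The metric is $dx^2+(1-x\kappa)^2dy^2$.

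We need the terms with $k=1$ in (20). They are linear either in $\epsilon$ or in $z_1$. Let the $\epsilon$ in $y_0+\epsilon y'$ vary independently of the others, and call it $\epsilon_1$. Lemma 1 still applies, for both signs of $\epsilon_1$. When the other $\epsilon$ is zero, the reflection $y'\to-y'$ shows that (13) is even in $(\epsilon_1,z_1)$. So these variables give no linear terms.

The only remaining first order term in (7) is $2\epsilon\kappa X|\partial_{y'}w|^2$. By Duhamel's formula, it contributes to (13)
$$-2\epsilon\kappa\,\omega\ \operatorname{Tr}(\psi Pe^{-P})\ \operatorname{Tr}X(e^{-L_b}-e^{-L_0}).$$
Since $\operatorname{Tr}(\psi Pe^{-P})\to\frac12(4\pi)^{-1/2}$, we obtain
$$c_{N10}=-(4\pi)^{-1/2}\,T_{N1}(\nu)\,\kappa\,\beta^N,\qquad c_{N11}=0 .\tag{22}$$
As a check, for $g=0$ and $N=1,2$ this reproduces the corresponding curvature terms of the Robin coefficients in [1], whose Robin parameter is $-\beta-\kappa/2$.

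The dependence on $W$ is found in the same way. Suppose that $W$ is changed by $v(y)x^j+O(x^{j+1})$. Then (7) changes by $\epsilon^{j+2}v(y_0)X^j|w|^2+O(\epsilon^{j+3})$. The $c_{Nkl}$ with $k<j+2$ are unchanged. Among those with $k=j+2$, only $c_{N,j+2,0}$ changes, by
$$-(4\pi)^{-1/2}\,T_{Nj}(\nu)\,v\,\beta^N.\tag{23}$$

Fix an integer $d\ge2$ and an irrational $\nu_0\in(0,1)$. The numbers $N\nu_0+k/2$, with $N,k\ge0$, are distinct and have no accumulation point. So there is a compact interval $I\subset(0,1)$ around $\nu_0$ with the following property: each *band* $NI+k/2$ with $1\le N\le2d$ and $k\in\{0,1\}$ is disjoint from all other bands. Call the boundary data $(g,\beta)$ *admissible* if:

(a) $\nu$ is a Morse function with values in $I$, and takes no value more than $d$ times;

(b) $\beta$ has no zeros, and $\mathbf c=(\nu,\beta):\partial\Omega\to\mathbb R^2$ is an immersion whose only self-intersections are finitely many transversal double points.

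Every $\Omega$ carries a nonempty open set of admissible data, for instance those near a parametrization $\mathbf c$ of a small circle. Taking $\nu_0$ close to $1/2$ makes $g$ as small as we like.

**Theorem 3.** *Let $(\Omega,g,\beta,W)$ and $(\tilde\Omega,\tilde g,\tilde\beta,\tilde W)$ have admissible boundary data and the same spectrum. Then an isometry of the plane carries $\Omega,g,\beta$ to $\tilde\Omega,\tilde g,\tilde\beta$. Under this isometry, $W$ and $\tilde W$ have the same Taylor series at every boundary point.*

**Proof.** The two operators have the same $\mathcal A$. By (20), the term $(N,k)$ is supported in the band $NI+k/2$, shifted by $-1/2$. The first sum in (20) does not meet the isolated bands. On each of those, $\mathcal A$ is thus given by (21) or (22). Dividing by the known nonzero functions $T_{N0}$ and $T_{N1}$, we find that the image measures
$$\nu_*(\beta^Ndy),\qquad\nu_*(\kappa\,\beta^Ndy),\qquad1\le N\le2d,$$
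are the same for both operators.

At a common regular value $\lambda$ of $\nu$ and $\tilde\nu$, the densities of the first family give
$$\sum_{\nu(y)=\lambda}\frac{\beta(y)^N}{|\nu'(y)|}=\sum_{\tilde\nu(y)=\lambda}\frac{\tilde\beta(y)^N}{|\tilde\nu'(y)|},\qquad1\le N\le2d .$$
At most $2d$ values of $\beta$ and $\tilde\beta$ occur, and none is zero. By the Vandermonde determinant, each value has the same total weight on both sides. The same argument applies to the second family. Integrating in $\lambda$, we obtain
$$\mathbf c_*(dy)=\tilde{\mathbf c}_*(dy),\qquad\mathbf c_*(\kappa\,dy)=\tilde{\mathbf c}_*(\tilde\kappa\,dy).\tag{24}$$

In particular $\mathbf c$ and $\tilde{\mathbf c}$ have the same image. An immersion with this image must follow a single branch through each transversal crossing. Hence $\tilde{\mathbf c}=\mathbf c\circ\Psi$, where $\Psi:\partial\tilde\Omega\to\partial\Omega$ is a local diffeomorphism. It is injective off a finite set, so it is a diffeomorphism. By (24), it preserves arclength and curvature. Therefore it extends to an isometry of the plane that carries $\tilde\Omega$ to $\Omega$.

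Identify the two domains, and suppose that $\tilde W-W=v(y)x^j+O(x^{j+1})$. In the difference of the two expansions, the terms with $N\ge1$ have $k\ge j+2$. Among them the bands $(N,j+2)$ with $N\le2d$ are isolated, by a translation of the defining property of $I$. They also avoid the half-integers. So (23) gives $\nu_*(v\beta^Ndy)=0$ for $1\le N\le2d$. As before, $\mathbf c_*(v\,dy)=0$, and thus $v=0$. Induction on $j$ finishes the proof. ∎

## VIII. Conclusions

We have obtained the complete heat-kernel trace expansion for Hamiltonians with an inverse-square singularity along a submanifold, allowing both a variable coupling and a variable Robin-type SAE. The sequence of heat-kernel coefficients is replaced by a distribution, and the singularities of $\zeta$ remain on the real axis.

The poles found in [4] are the degenerate case of cuts. In the setting of Theorem 2, any variation of the coupling destroys meromorphy. In exchange, the jumps resolve the boundary according to the value of the coupling, and in two dimensions this suffices to reconstruct the domain.

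We have assumed that $A>0$, which excludes the critical coupling $g=-1/4$, and that the bundle $S$ is invariant under $A$. Theorem 3 is a uniqueness statement within the admissible class. It says nothing about $g\equiv0$, where the bands collapse to points.

## Appendix A: The form domain

Let $u:(0,\ell)\to S$ satisfy $u(\ell)=0$, with $u$ and
$$v=Du=X^{1/2-\mathcal N}\partial_X(X^{\mathcal N-1/2}u)$$
in $L^2$. Since $\nu_->0$, the function $X^{\mathcal N-1/2}v$ is integrable. So $\gamma u$ exists, and
$$\gamma u=-\int_0^\ell X^{\mathcal N-1/2}v\,dX,\qquad\frac{u-u^s}X=\int_0^1\rho^{\mathcal N-1/2}\,v(\rho X)\,d\rho .\tag{A1}$$
The dilation $v\mapsto v(\rho\,\cdot)$ has norm at most $\rho^{-1/2}$. Hence $\|(u-u^s)/X\|\le\|v\|/\nu_-$. Applying the first formula to $\chi u$ gives $|\gamma u|\le C(\|Du\|+\|u\|)$, uniformly in $\ell$. Since $\nu_+<1$, we have $u^s\in L^2(0,1)$. Thus
$$\mathfrak z(u)=\int_0^1\Big\{\Big\langle Z\,\frac{u-u^s}X,u\Big\rangle+\Big\langle Zu^s,\frac{u-u^s}X\Big\rangle\Big\}dX+\int_1^\ell\frac{\langle Zu,u\rangle}X\,dX\tag{A2}$$
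is bounded by $C(\|Du\|^2+\|u\|^2)$. These are the estimates used in (10).

The space of such $u$ depends on $\mathcal N$, because its elements behave like $X^{1/2-\mathcal N}$. To remove this dependence, extend functions by zero beyond $\ell$ and define
$$\mathcal I_{\mathcal N}w(X)=\int_1^\infty\rho^{\mathcal N-3/2}\,w(\rho X)\,d\rho,\qquad U=1+(\mathcal N-\tfrac12)\,\mathcal I_{\mathcal N}.$$
On $L^2$ we have $\|\mathcal I_{\mathcal N}\|\le1/(1-\nu_+)$. If $w\in H^1(0,\ell)$ and $w(\ell)=0$, an integration by parts gives
$$Uw=-\int_X^\ell(X'/X)^{\mathcal N-1/2}\,w'(X')\,dX',\qquad\text{so that}\qquad DUw=w'.\tag{A3}$$
Conversely, for $u$ as above, the function
$$w=-\int_X^\ell Du=u-(\mathcal N-\tfrac12)\,\mathcal I_{1/2}u$$
lies in $H^1$ and satisfies $Uw=u$. So $U$ is an isomorphism of $L^2$, with bounds independent of $\ell$. It maps the fixed space $\{w\in H^1:w(\ell)=0\}$ onto the domain that depends on $\mathcal N$.

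By (9), differentiating $\rho^{\mathcal N}$ in $y$ only inserts powers of $\log\rho$ in the estimates above. Therefore $U^{\pm1}$ are smooth in $y$ in the operator norm of $L^2$. By (A1)–(A3) with $v=w'$, the forms $\|DUw\|^2$, $\mathfrak z(Uw)$ and the map $w\mapsto\gamma Uw$ are smooth in $y$ as well, in the norm of $H^1$. Their derivatives are polynomially bounded in $\ell$.

On the box, let $U$ act on $w_1$ with $\mathcal N=\mathcal N(y_0+\epsilon y')$, and as the identity on $w_2$. Then
$$\partial_{y'}(Uw)=U\partial_{y'}w+\epsilon(\partial_yU)w .$$
So $U$ maps onto $\mathcal V$, with uniform bounds in both directions, the space $\mathcal W$ obtained by replacing $D$ with $\partial_X$. This space does not depend on the parameters. The form $q_{\epsilon,b}(U\cdot,U\cdot)$ on $\mathcal W$ is smooth in $(y_0,\epsilon,b)$, with polynomially bounded derivatives.

Finally, $\|\Lambda w_2\|\le\ell\,\|\mathbf tw\|$. So $\mathcal W$ embeds, with norm $O(\ell)$, in the ordinary Sobolev space $H^1$ of the box times $F$. The Sobolev embedding in dimension $n$ is in the Schatten class of order $p>n$, which gives (11) for a box. A partition of unity gives it for $h^2H_\beta$.

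## Appendix B: Estimates for the heat operator

Let $\mathcal C$ consist of the two rays that leave $-C_0-1$ at angles $\pm\pi/4$, oriented upwards. By (10) and the spectral theorem, $(H-\lambda)^{-1}:\mathcal V^*\to\mathcal V$ is uniformly bounded on $\mathcal C$. For every $k\ge1$,
$$e^{-H}=\frac{(k-1)!}{2\pi i}\int_{\mathcal C}e^{-\lambda}(H-\lambda)^{-k}\,d\lambda .\tag{B1}$$

**Proof of Lemma 1.** Let $Q_\lambda:\mathcal W\to\mathcal W^*$ be the operator of the form $q_{\epsilon,b}(U\cdot,U\cdot)-\lambda\langle U\cdot,U\cdot\rangle$. Let $\iota$ now denote the embedding of $\mathcal W$ in $L^2$. Then
$$(H_\ell-\lambda)^{-1}=U\iota\,Q_\lambda^{-1}\iota^*U^* .$$
The inverse $Q_\lambda^{-1}$ is uniformly bounded. By Appendix A, $U$ and $Q_\lambda$ are smooth in the parameters, with derivatives bounded by powers of $\ell$ and $1+|\lambda|$. Every derivative of $(H_\ell-\lambda)^{-p}$ is a sum of products containing at least $p$ factors $\iota$. Hölder's inequality and (11) bound its trace norm polynomially. Now use (B1) with $k=p$. ∎

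**Proof of Lemma 2.** Write $R_i=(H_i-\lambda)^{-1}$, and define $\mathcal K_k:\mathcal V_1\to\mathcal V_1^*$ by
$$\langle\mathcal K_ku,v\rangle=q_1(\phi_ku,v)-q_1(u,\phi_kv).$$
If $\phi_k$ depends only on $(X,y')$, the terms with $\mathfrak z$ and $b$ cancel. Each remaining term contains one derivative of $\phi_k$, and either $u$ or $v$ undifferentiated. If $\phi_k$ is supported in $X\ge1$, this is the usual commutator with a second order operator, and $\mathcal V_1$ controls the $H^1$ norm there. In both cases
$$\mathcal K_k=\iota^*T+T'\iota,\qquad\|T\|+\|T'\|\le C_j/\ell .\tag{B2}$$

We have $\phi_kR_1\phi=R_1\phi+R_1\mathcal K_kR_1\phi$. Also $\mathcal K_{k+1}\phi_k=0$, because the forms are local. Hence
$$\mathcal K_{k+1}R_1\phi=-\mathcal K_{k+1}R_1\mathcal K_kR_1\phi .$$
Since the forms agree on $O$, we also have $(H_2-\lambda)\phi_jR_1\phi=\phi+\phi_{j+1}\mathcal K_jR_1\phi$. Combining these identities,
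$$\phi_jR_1\phi-R_2\phi=\pm R_2\,\phi_{j+1}\,\mathcal K_jR_1\mathcal K_{j-1}R_1\cdots\mathcal K_1R_1\phi .$$
For $j\ge p$, estimate $p$ of the commutators in the Schatten norm and the others in the operator norm. By (B2), the trace norm is at most $C_j\ell^{-j}\|\iota\|_p^p$. Now use (B1) with $k=1$, the bound (11), and the identity $\operatorname{Tr}\phi_je^{-H_1}\phi=\operatorname{Tr}\phi\,e^{-H_1}$. ∎

## Appendix C: The one-dimensional model

We prove (19). Put $\lambda=-\mu^2$ with $\operatorname{Re}\mu>0$, and let $u_\mu=(L_0+\mu^2)^{-1}\gamma^*$. The resolvent formula for a rank-one perturbation gives
$$\operatorname{Tr}X^j\big[(L_b+\mu^2)^{-1}-(L_0+\mu^2)^{-1}\big]=-\frac b{1+b\,\gamma u_\mu}\int_0^\ell X^ju_\mu^2\,dX .\tag{C1}$$
The function $u_\mu$ solves $(D^*D+\mu^2)u_\mu=0$, vanishes at $\ell$, and satisfies $X^{1/2-\nu}Du_\mu\to-1$ at the origin. It therefore equals
$$u_\mu^\infty=\frac{(2/\mu)^\nu}{\Gamma(1-\nu)}\,X^{1/2}K_\nu(\mu X)$$
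minus a multiple of $X^{1/2}I_{-\nu}(\mu X)$. As $\ell\to\infty$, the effect of this correction on (C1) is exponentially small, uniformly on $\mathcal C$.

The behavior of $K_\nu$ at the origin gives $\gamma u_\mu^\infty=\xi_\nu\mu^{-2\nu}$. Differentiating in $\mu^2$, we get $\int(u_\mu^\infty)^2dX=\nu\xi_\nu\mu^{-2\nu-2}$. By scaling,
$$\int_0^\infty X^j(u_\mu^\infty)^2dX=M_j\,\nu\,\xi_\nu\,\mu^{-2\nu-2-j},\qquad M_j=\frac{\int_0^\infty X^{j+1}K_\nu(X)^2\,dX}{\int_0^\infty X\,K_\nu(X)^2\,dX}>0 .$$
So, uniformly for small complex $b$, (C1) tends to
$$M_j\,\nu\sum_{N\ge1}(-\xi_\nu b)^N\,(\mu^2)^{-N\nu-1-j/2}.$$
Inserting this in (B1) with $k=1$, and using Hankel's integral for $1/\Gamma$, we obtain (19). The uniformity in $b$ gives the convergence of the Taylor coefficients.
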